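\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Algebraic concordance classes of pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabuka computed the rational Witt classes of pretzel knots. These retain only part of the algebraic concordance class. We compute the whole class, as a diagonal Hermitian form over $\Q(t)$, for every pretzel knot. We then list all pretzel knots with an even parameter, on any number of strands, that have finite algebraic order. When no parameter is $\pm1$ we decide which of them have order $4$, and we separate the orders $1$ and $2$ outside a sparse set of parameters. As an application, a topologically slice pretzel knot with an even parameter and no parameter $\pm 1$ becomes ribbon after its parameters are reordered. This was known for smoothly slice knots and for three strands.
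\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $\mathcal C_1$ be Levine's algebraic concordance group \cite{levine1,levine2}. A Seifert matrix $\mathcal L$ of a knot $K$ gives rise to two Witt classes,
$$\varphi(K)=[\mathcal L+\mathcal L^\tau]\in W(\Q),\qquad \Phi(K)=[(1-t)\mathcal L+(1-t^{-1})\mathcal L^\tau]\in W(\Q(t)).$$
The homomorphism $\varphi$ has a large kernel, while $\Phi$ is injective on $\mathcal C_1$. The main theorems of Jabuka's article \cite{jabuka} determine $\varphi$ for all pretzel knots. He points out that the orders of these knots in $\mathcal C_1$ were unknown even for three strands, if one parameter is even.

Later work has centered on sliceness. Greene and Jabuka \cite{gj} treated three odd parameters. Lecuona \cite{lecuona} showed that a smoothly slice pretzel knot with an even parameter and all $|p_i|>1$ is ribbon after reordering, apart from an exceptional family built on the knots $P(a,-a-2,-(a+1)^2/2)$. Miller \cite{miller} proved the topological version for three strands. Kim, Lee and Song \cite{kls} and, for the last cases, Saurabh \cite{saurabh} showed that the exceptional knots are not algebraically slice. The Alexander polynomials of all pretzel knots can be found in \cite{belousov}.

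In this article we replace $\varphi$ by $\Phi$ in Jabuka's theorems and use the result to find concordance orders.

\subsection{Statement of results}
We keep the conventions of \cite{jabuka}. Thus $n\ge3$, the $p_i$ are nonzero, and the knot $P(p_1,\dots,p_n)$ belongs to one of three categories:
\begin{itemize}
\item[$(i)$] $n,p_1,\dots,p_{n-1}$ are odd and $p_n=2k$;
\item[$(ii)$] $p_1,\dots,p_{n-1}$ are odd and $n,p_n$ are even;
\item[$(iii)$] $n,p_1,\dots,p_n$ are odd.
\end{itemize}
Put $x=z^2=-t$ and $y=(x-1)/(x+1)$, and define
$$[j]=\frac{z^j-z^{-j}}{z-z^{-1}},\qquad c_p=\frac{x-x^{-1}}{2}\cdot\frac{x^p+1}{x^p-1},$$
$$T(p)=\bigoplus_{j=1}^{|p|-1}\big\langle -\Sign(p)\,[2][j][j+1]\big\rangle\in W(\Q(t)).$$
Here $\langle f\rangle$ is the rank one form with matrix $(f)$, and $\langle0\rangle$ is read as $0$.

\begin{theorem}\label{main}
The algebraic concordance class of $K=P(p_1,\dots,p_n)$ is given, in the three categories, by
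\begin{align*}
(i)\quad&\Phi(K)=\bigoplus_{i=1}^{n-1}T(p_i)\oplus\langle k\rangle\oplus\langle-\Gamma\rangle,&&\Gamma=\frac1k+\sum_{i=1}^{n-1}c_{p_i},\\
(ii)\quad&\Phi(K)=\bigoplus_{i=1}^{n}T(p_i)\oplus\langle-\Gamma\rangle,&&\Gamma=\sum_{i=1}^{n}c_{p_i},\\
(iii)\quad&\Phi(K)=\bigoplus_{j=1}^{n-1}\langle2S_{j-1}S_j\rangle,
\end{align*}
where $S_j=\frac1{2y}\big(\prod_{i=1}^{j+1}(p_i+y)-\prod_{i=1}^{j+1}(p_i-y)\big)$.
\end{theorem}

At $t=-1$ we have $[j]=j$, $c_p=2/p$ and $y=0$. Substituting these values and halving each entry recovers the classes $\varphi(K)$ of \cite[Theorems 1.1--1.3]{jabuka}.

\begin{definition}
The reduced list of $P(p_1,\dots,p_n)$ is the unordered list that remains after deleting pairs $q,-q$ from $(p_1,\dots,p_n)$ for as long as possible. Within a list, $\one_e$ stands for $|e|$ entries equal to $\Sign(e)$.
\end{definition}

Since $T(-p)=-T(p)$ and $c_{-p}=-c_p$, the class of a knot from category $(i)$ or $(ii)$ depends only on its reduced list. This agrees with the known invariance under positive mutation \cite{kl}.

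\begin{theorem}\label{finite}
A knot from category $(i)$ has finite order in $\mathcal C_1$ if and only if, up to an overall sign, its reduced list is one of the following, with $m,k\ge1$:
\begin{itemize}
\item $(\one_{2j},2k)$ with $j\ge0$;
\item $(2m+1,1-2m,2k)$ with $k\ge m^2$;
\item $(2m+1,1-2m,-1,-1,2k)$;
\item $(3,\one_{-5},2k)$ with $k\le5$, or $(3,\one_{-7},2)$, or $(3,\one_{-9},2)$.
\end{itemize}
For category $(ii)$ the corresponding lists are:
\begin{itemize}
\item $(a,-a-1,\one_{2j})$ with $a\ge1$ and $0\le j\le2$;
\item $(1,-2,\one_{2j})$ with $j\ge3$, or $(2,-3,\one_6)$, or $(2,-3,\one_8)$;
\item $(a,2,-a-2,1)$ with $a\ge3$ odd;
\item $(a,3,-a-3,1)$ with $a\ge3$.
\end{itemize}
The lists $(2k)$ and $(a,-a-1)$ give algebraically slice knots. A knot from category $(iii)$ has finite order if and only if $|\sum_i\arctan(\lambda p_i)|\le\pi/2$ for all $\lambda>0$.
\end{theorem}

If there is an even parameter and all $|p_i|>1$, the order is therefore $1$ or $\infty$ unless the reduced list is, up to sign, that of
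$$K_{m,k}=P(2m+1,1-2m,2k),\qquad m\ge2,\quad k\ge m^2.$$
This knot has determinant $D=4k-4m^2+1$. Its Alexander polynomial, written in the variable $w=x-2+x^{-1}$, is
$$E(w)=[2m-1][2m+1]-k(w+4).$$
We write $v_\wp$ for the $\wp$-adic valuation.

\begin{theorem}\label{four}
The knot $K_{m,k}$ has order $4$ in $\mathcal C_1$ if and only if $D$ has a prime factor $\wp\equiv3\pmod4$ satisfying one of these conditions:
\begin{itemize}
\item[(a)] $v_\wp(D)$ is odd;
\item[(b)] $\wp>3$ divides $4m^2-1$, or $\wp=3$ and $9$ divides $4m^2-1$;
\item[(c)] $\wp>3$ divides $4m^2-3$, and $E$ has a root of odd valuation in $\Q_\wp$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{two}
If $K_{m,k}$ does not have order $4$, then it has order $1$ when its Alexander polynomial is of the form $f(t)f(t^{-1})$, and order $2$ otherwise. For each $m$, order $1$ occurs for at most finitely many $k$. It requires all of the following:
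\begin{enumerate}
\item $D=d^2$ for an integer $d>0$;
\item each prime $\wp\mid k$ has odd multiplicative order modulo each prime $q\ne\wp$ dividing $4m^2-1$;
\item $m$ is even or $3(k-m^2)^2\ge4m^2(m^2-1)$;
\item $d$ does not divide $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Lecuona's exceptional knots are the mirror images of the $K_{m,m^2}$, so the results of \cite{kls,saurabh} are the case $d=1$ of (4). We know of no algebraically slice $K_{m,k}$, but we have not been able to exclude all pairs $(m,k)$ satisfying (1)--(4).
\end{remark}

\subsection{Applications and examples}
\begin{example}
The knot $P(7,-5,42)=K_{3,21}$ has determinant $49$, and its rational Witt class is zero by \cite[Theorem 1.11]{jabuka}. By theorem \ref{four}(b) it has order $4$ in $\mathcal C_1$.
\end{example}

\begin{example}\label{meven}
Condition (1) forces $k\equiv m\pmod2$. So if $m$ is even and $4m^2-1$ has a prime factor congruent to $\pm3$ modulo $8$, then (2) with $\wp=2$ excludes order $1$ for every $k$. For instance, $P(5,-3,2k)$ has infinite order if $k<4$. If $k\ge4$ it has order $2$ when $4k-15$ is a sum of two squares, and order $4$ otherwise.
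\end{example}

Combining these theorems with Casson--Gordon signatures, we extend Lecuona's theorem to the topological category and Miller's theorem on even pretzel knots to any number of strands.

\begin{theorem}\label{top}
Let $K=P(p_1,\dots,p_n)$ have an even parameter, and let all $|p_i|>1$.
\begin{enumerate}
\item If $K$ is topologically slice, its reduced list is $\pm(2k)$ or $\pm(a,-a-1)$. Hence some reordering of the parameters gives a ribbon knot.
\item If $n=3$, then $K$ has infinite order in the topological concordance group unless it is a ribbon knot $P(p,-p,2k)$, or is $K_{m,m^2}$ up to mirroring.
\end{enumerate}
\end{theorem}

The knots $K_{m,m^2}$ have order $2$ in $\mathcal C_1$. We do not determine their geometric concordance order.

\subsection{Organization}
Section \ref{background} collects the facts we use about $\mathcal C_1$. Section \ref{diag} diagonalizes the linking matrices and proves theorem \ref{main}. Section \ref{signatures} computes the signature functions and deduces theorem \ref{finite} from the classification of integral factorial ratios. Section \ref{orders} proves theorems \ref{four} and \ref{two}, and section \ref{last} proves theorem \ref{top}.

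\section{The algebraic concordance group}\label{background}

The group $W(\Q(t))$ is the Witt group of non-degenerate Hermitian forms for the involution $t\mapsto t^{-1}$. In it $\langle fg\bar g\rangle=\langle f\rangle$ for $g\neq0$. In particular factors $[j]^2$ may be dropped, as we see from $g=1+x+\dots+x^{j-1}$. The map $\Phi:\mathcal C_1\to W(\Q(t))$ is an injective homomorphism; see the appendix of \cite{litherland}.

\begin{theorem}[Levine \cite{levine2}, Livingston \cite{livingston}]\label{levine}
Let $K$ be a knot.
\begin{enumerate}
\item $K$ has finite order in $\mathcal C_1$ if and only if $\Phi(K)$ has signature zero at all but finitely many $t\in S^1$. The order is then $1$, $2$ or $4$.
\item If $\Delta_K$ is squarefree, $K$ has order $1$ if and only if $\Delta_K$ equals $f(t)f(t^{-1})$ up to a unit, for some $f\in\Z[t]$.
\item If $\Delta_K$ is squarefree and $K$ has finite order, the order is $4$ if and only if, for some prime $\wp\equiv3\pmod4$, there is a symmetric irreducible factor $\delta\in\Q_\wp[t]$ of $\Delta_K$ with $v_\wp(\delta(1)\delta(-1))$ odd.
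\end{enumerate}
\end{theorem}

Necessity in (3) is proved in the section of \cite{livingston} on classes of order $4$. For sufficiency, the $\delta$-primary summand of Levine's isometric structure has determinant $\delta(1)\delta(-1)$ modulo squares. Its residue in $W(\mathbb F_\wp)\cong\Z/4\Z$ thus has odd rank and is a generator.

\section{Diagonalizing the linking matrices over $\Q(t)$}\label{diag}

We use the Seifert matrices $\mathcal L$ of \cite[Section 3]{jabuka}. The matrix to be diagonalized is
$$A=(1+x)\mathcal L+(1+x^{-1})\mathcal L^\tau=[2]\,(z\mathcal L+z^{-1}\mathcal L^\tau).$$
Identities are most easily checked at $z=e^{i\theta}$, where
$$[j]=\frac{\sin j\theta}{\sin\theta},\qquad c_p=\sin2\theta\cot p\theta,\qquad y=i\tan\theta.$$
For example,
\begin{equation}\label{ids}
c_p=[2]\left(\frac{[p+1]}{[p]}-\frac{[2]}2\right),\qquad c_p+c_q=\frac{[2][p+q]}{[p][q]},
\end{equation}
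and $[p-1][p+1]=[p]^2-1$.

\subsection{The case of one even parameter}
Let $i$ run up to $n-1$ in category $(i)$ and up to $n$ in category $(ii)$, and put $s_i=-\Sign(p_i)$. Let $X_r$ be the $r\times r$ matrix with ones on and below the diagonal and zeros above it. Jabuka's basis consists of curves $\alpha^i_1,\dots,\alpha^i_{|p_i|-1}$, a curve $\gamma$ and, in category $(i)$, a curve $\delta$. His linking numbers can be summarized as follows.
\begin{itemize}
\item Curves $\alpha^i_j$ with different upper indices do not link.
\item On $(\alpha^i_1,\dots,\alpha^i_{|p_i|-1},\gamma)$ the matrix $\mathcal L$ is $s_iX_{|p_i|}$ or its transpose, except that the last diagonal entry is $\ell k(\gamma,\gamma)=\frac12\sum_is_i$.\footnote{In category $(ii)$ this sum has $n$ terms. The upper limit $n-1$ printed in \cite{jabuka} is a misprint, since it would not give an integer.}
\item $\delta$ does not link any $\alpha^i_j$, while $\ell k(\gamma,\delta)=0$, $\ell k(\delta,\gamma)=1$ and $\ell k(\delta,\delta)=k$.
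\end{itemize}

An $r\times r$ matrix with $a$ on, $b$ below and $c$ above the diagonal has determinant $\big(b(a-c)^r-c(a-b)^r\big)/(b-c)$. Hence
$$\det(zX_r+z^{-1}X_r^\tau)=[r+1].$$
The Gram--Schmidt process on the $i$-th block therefore gives the diagonal entries $s_i[2][j+1]/[j]$ for $1\le j<|p_i|$. These make up $T(p_i)$.

Next make $\gamma$ orthogonal to all blocks. If the $i$-th block contributed $s_i$ to $\ell k(\gamma,\gamma)$, its contribution to the new square of $\gamma$ would be the next term of the same sequence, $s_i[2][|p_i|+1]/[|p_i|]$. As it contributes only $s_i/2$, we must subtract $s_i[2]^2/2$. By \eqref{ids} this leaves $-c_{p_i}$. So the new square is $-C$, where $C=\sum_ic_{p_i}$. This proves theorem \ref{main} in category $(ii)$.

In category $(i)$, rescale $\delta$ by $(1+x)^{-1}$. Since $(1+x)(1+x^{-1})=[2]^2$, the last two vectors span the form
$$\begin{pmatrix}-C&1\\1&k\end{pmatrix}\cong\langle k\rangle\oplus\langle-C-1/k\rangle,$$
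as required. Taking determinants gives $\Delta_K=\pm k\Gamma\prod_{i<n}[p_i]$, which for $K_{m,k}$ is $\pm E$ by \eqref{ids}.

For the reduced list $(2k)$ we get $\Phi=\langle k\rangle\oplus\langle-1/k\rangle=0$. For $(a,-a-1)$ we have $T(a)\oplus T(-a-1)=\langle[2][a][a+1]\rangle$ and $\Gamma=[2]/([a][a+1])$, so again $\Phi=0$.

\subsection{The case of all parameters odd}
Here $A=\frac12[2]^2B$ with $B=(\mathcal L+\mathcal L^\tau)+y(\mathcal L-\mathcal L^\tau)$. In Jabuka's basis $B$ is tridiagonal, with $B_{jj}=p_j+p_{j+1}$, $B_{j,j+1}=-(p_{j+1}+y)$ and $B_{j+1,j}=-(p_{j+1}-y)$. Its leading minors satisfy
$$M_j=(p_j+p_{j+1})M_{j-1}-(p_j^2-y^2)M_{j-2},\qquad M_{-1}=0,\quad M_0=1.$$
Both products $\prod_{i\le j+1}(p_i\pm y)$ obey this recursion, so $M_j=S_j$. Whenever $S_{j-1}S_j\ne0$, the $j$-th basis vector contributes $\langle2S_{j-1}S_j\rangle$.

For even $j$, $S_j$ is monic in $y$ and so is nonzero. Suppose $S_j=0$ for an odd $j$. The orthogonal complement of the first $j-1$ vectors in the span of the first $j+1$ is then a non-degenerate plane with an isotropic vector. It contributes zero, in agreement with our convention on $\langle0\rangle$. This completes the proof of theorem \ref{main}. \qed

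\section{Signatures and the proof of theorem \ref{finite}}\label{signatures}

Let $\sigma(\theta)$ be the signature of $\Phi(K)$ at $z=e^{i\theta}$, where $\theta=\pi u$ and $0<u<\frac12$. Throughout this section we disregard finitely many values of $\theta$. By theorem \ref{levine} we must decide when $\sigma$ vanishes.

In category $(iii)$, let $\lambda=\cot\theta$ and $\phi_i=\arg(p_i+y)=\frac\pi2-\arctan(\lambda p_i)\in(0,\pi)$. Then $S_j$ has the sign of $\sin(\phi_1+\dots+\phi_{j+1})$. Counting sign changes gives $\sigma=n-1-2\lfloor\sum_i\phi_i/\pi\rfloor$, and the stated criterion follows.

For the other categories, counting sign changes in $[1],\dots,[|p|]$ shows that $T(p)$ has signature
$$F_p(u)=2\lfloor pu\rfloor+1-p.$$
Put $r=-2\Sign(k)$ in category $(i)$, so that $F_r=\Sign(k)$, and put $r=p_n$ in category $(ii)$. In both cases
\begin{equation}\label{sig}
\sigma=F-\Sign\Gamma,\qquad F=F_{p_1}+\dots+F_{p_{n-1}}+F_r.
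\end{equation}

\subsection{Reduction to three parameters}
We need the following classification, stated in its step function form.

\begin{theorem}[Bober \cite{bober}]\label{bober}
Let $a_1,\dots,a_l$ be nonzero integers with sum $0$, with greatest common divisor $1$ and with $a_i+a_j\ne0$ for all $i,j$. Suppose that there is one more negative than positive entry, and that $\sum_i\Sign(a_i)\lfloor|a_i|u\rfloor\in\{0,1\}$ for all real $u$. Then $l=3$, or the list has the form $(2a,2b,-a,-b,-a-b)$ with $a,b\in\Z$, or it is one of the $52$ sporadic lists tabulated in \cite{bober}.
\end{theorem}

The sporadic lists with exactly one even entry are
\begin{equation}\label{six}
\begin{gathered}
(9,1,-2,-3,-5),\quad(15,1,-2,-5,-9),\quad(15,1,-3,-5,-8),\\
(14,1,-3,-5,-7),\quad(14,3,-1,-7,-9),\quad(15,7,-3,-5,-14).
\end{gathered}
\end{equation}

\begin{lemma}\label{triple}
If $\sigma$ vanishes, then up to order and pairs $q,-q$ the list $(p_1,\dots,p_{n-1})$ equals $(a,b,\one_e)$, where $a,b$ are odd, $a+b+r=0$ and $e\equiv n-1\pmod 2$.
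\end{lemma}

\begin{proof}
Append entries $\pm1$ to $(p_1,\dots,p_{n-1},r)$ until the sum is zero, and then delete all pairs $q,-q$. Call the result $(a_1,\dots,a_l)$. Its only even entry is $r$. As $F_{\pm1}=0$ and $F_{-p}=-F_p$, we have
$$F(u)=\sum_i(2\lfloor a_iu\rfloor+1).$$
On irrational numbers the right side is odd and $1$-periodic. By \eqref{sig} it thus takes only the values $\pm1$ there. For small $u>0$ it equals $\sum_i\Sign(a_i)$, which we may take to be $-1$ by mirroring. Then $(F+1)/2=\sum_i\Sign(a_i)\lfloor|a_i|u\rfloor$. So theorem \ref{bober} applies to the list divided by its greatest common divisor $g$, which is odd. Having a single even entry, that list has length $3$ or appears in \eqref{six}.

For the six lists in \eqref{six} take $N=3,5,5,7,7,7$ respectively. In each case $gN$ divides exactly two of the $a_i$, say $a'$ and $a''$. They have opposite signs, so $F$ does not jump at $u=1/(gN)$. On the other hand $\Gamma$ has a simple pole there, because $1/a'+1/a''\ne0$. (In category $(i)$ neither $a'$ nor $a''$ is $r=\pm2$.) Thus $\Sign\Gamma$ jumps, contradicting $\sigma=0$. Hence $l=3$.
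\end{proof}

For the lists in lemma \ref{triple}, the fractional parts of $au$, $bu$, $ru$ add up to $1$ if $F=1$ and to $2$ if $F=-1$, and there is no other possibility. In particular
\begin{equation}\label{Fsign}
F=-\Sign(\sin a\theta\,\sin b\theta\,\sin r\theta).
\end{equation}
It remains to find those lists for which $\Gamma$ has this sign.

\subsection{The case of $n$ odd and $p_n$ even}
By mirroring assume $k>0$. Then $r=-2$, and we can write $a=2m+1$, $b=1-2m$ and $e=-2h$, with $m\ge0$. Put $s=[2]^2\in(0,4)$ and $U=[2m]/[2]$. Then $[a][b]=1-sU^2$, $c_1=s/2$ and $|U|\le m$. By \eqref{ids} and \eqref{Fsign}, $\sigma$ vanishes if and only if
$$G=k[a][b]\Gamma=(1-sU^2)(1-hks)+ks$$
is nonnegative for $0<\theta<\pi/2$. For $m=0$ this says $h\le1$, and we obtain the lists $(\one_{2j},2k)$. Now let $m\ge1$, and note that $G(0)=(1-4m^2)(1-4hk)+4k$.
\begin{itemize}
\item If $h<0$, then $G(0)<0$.
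\item If $h=0$, then $G=1+s(k-U^2)$. This is nonnegative throughout exactly when $k\ge m^2$.
\item If $h=1$, then $G=1-[2m]^2(1-ks)$. This is always nonnegative, since $[2m]^2\le1/\sin^2\theta$ and $1-ks\le\sin^2\theta$.
\item If $h\ge2$ and $m\ge2$, take $\theta=\pi/(2m)$. There $U=0$ and $s\ge2$, so $G<0$.
\item If $h\ge2$ and $m=1$, then $G=hks^2-(1+(h-1)k)s+1$, whose minimum is attained at some $s\in(0,1)$. The condition is $(1+(h-1)k)^2\le4hk$, that is, $\sqrt k(\sqrt h-1)\le1$. Its solutions are $h=2$, $k\le5$ and $h\in\{3,4\}$, $k=1$.
\end{itemize}
These cases give exactly the lists claimed for category $(i)$.

\subsection{The case of $n$ and $p_n$ even}
By mirroring assume that $a,b,r$ are, in some order, $\alpha,\beta,-\alpha-\beta$, with $\alpha\ge\beta\ge1$ not both even. Now $e$ is odd and
$$\Gamma=(Z+e\cot\theta)\sin2\theta,\qquad Z=\cot\alpha\theta+\cot\beta\theta-\cot(\alpha+\beta)\theta.$$
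By the remark on fractional parts above, $FZ$ is the sum of the cotangents of the angles of a triangle. If one angle is $\psi$, such a sum is at least $(2-\cos\psi)/\sin\psi\ge\sqrt3$, and the first bound is attained when the other two angles are equal. In particular $F=\Sign Z$.

Suppose $e<0$. Letting $\theta\to0$, we see that $\sigma=0$ requires $\frac1\alpha+\frac1\beta-\frac1{\alpha+\beta}\ge|e|$. So $\beta=1$ and $e=-1$. This is the list $(\alpha,-\alpha-1)$, for which $\Phi=0$.

Suppose $e>0$. Then $\sigma$ vanishes if and only if
\begin{equation}\label{cond}
-Z\tan\theta\ge e\quad\text{whenever }F=-1.
\end{equation}
If $\alpha=\beta=1$, then $F=1$ throughout and every $e$ is allowed. Otherwise let $\theta_0=2\pi/(2\alpha+\beta)<\pi/2$. Where $F=-1$ and $\beta\theta<\pi$, taking $\psi=\pi-\beta\theta$ gives
$$-Z\tan\theta\ge g(\theta):=\frac{(2+\cos\beta\theta)\tan\theta}{\sin\beta\theta}=1+\frac{2-[\beta-1]}{[\beta]\cos\theta}.$$
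At $\theta_0$ we have $F=-1$ and equality holds, since the other angles $\pi-\alpha\theta_0$ and $(\alpha+\beta)\theta_0-\pi$ agree. So \eqref{cond} requires $e\le g(\theta_0)$.
\begin{itemize}
\item If $\beta\ge4$, then $[\beta-1]>2$ at $\theta_0$, and no $e$ is allowed. Indeed, for $\beta=4$ we have $\theta_0\le\pi/7$ and $[3]=1+2\cos2\theta_0$. For $\beta\ge5$ we have $\theta_0\le2\pi/(3\beta)$, and since $[\beta-1]$ decreases in this range, it is at least $\sin\frac{2\pi}3/\sin\frac{2\pi}{15}>2$.
\item If $\beta\in\{2,3\}$, then $\theta_0\le\pi/4$ and $g(\theta_0)\le2$, so $e=1$. This value satisfies \eqref{cond}: where $\beta\theta<\pi$ we have $g\ge1$, and elsewhere $\cot\theta<\sqrt3$.
\item If $\beta=1$, then $g=1+2/\cos\theta\ge3$, so $e=1$ and $e=3$ are allowed. For $\alpha\ge3$ there are no others, as $g(\theta_0)<5$. For $\alpha=2$ we have $F=-1$ exactly when $v=\tan^2\theta-3>0$. There $-Z\tan\theta=3+v/2+8/v$, which has minimum $7$. So the condition is $e\le7$.
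\end{itemize}
This gives the lists claimed for category $(ii)$ and proves theorem \ref{finite}. \qed

\section{Proofs of theorems \ref{four} and \ref{two}}\label{orders}

With $U=[2m]/[2]\in\Z[w]$ we have $E=(w+4)(U^2-k)-1$. This is monic of degree $2m-1$, with $E(-4)=-1$ and $E(0)=-D$. Modulo $2$ its derivative is $U^2-k$, which is prime to $E$. Hence $E$ and the Alexander polynomial are squarefree.

Write $E=\sum_jE_jw^j$ and $\nu=4m^2$. The expansion of $[2m]^2$ in powers of $w$ gives
\begin{equation}\label{coeffs}
4E_1=\frac{(\nu-1)(\nu-3)}3-D,\qquad E_2=\frac{\nu(\nu-1)(\nu-4)}{360}.
\end{equation}

Call a monic factor $R\in\Z_\wp[w]$ of $E$ \emph{odd} if $v_\wp(R(0))$ is odd. If there is an odd factor, there is an irreducible one. For odd $R$, the roots of $R(x-2+x^{-1})$ cannot be split into two mutually inverse sets $\{x_i\}$, $\{x_i^{-1}\}$ that are Galois stable over $\Q_\wp$. Indeed the $x_i$ are units, so $R(0)=\pm\prod(x_i-1)^2/x_i$ would have even valuation. Since $R(-4)$ is always a unit, theorem \ref{levine} now shows that:
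\begin{itemize}
\item the order is $4$ if and only if there is an odd factor for some $\wp\equiv3\pmod4$;
\item an odd factor for any prime excludes order $1$.
\end{itemize}

\begin{lemma}\label{newton}
Let $\wp$ be a prime dividing $D$ and let $e=v_\wp(4m^2-1)$. If $\wp^e\ge7$, then $E$ has an odd factor over $\Z_\wp$.
\end{lemma}

\begin{proof}
We may assume $v_\wp(D)\ge2$, as otherwise $E$ itself is odd. Note that $\wp\mid k$. The roots of $[2m-1][2m+1]$ of positive valuation are the numbers $\zeta-2+\zeta^{-1}$ with $\zeta$ of order $\wp^i$, $1\le i\le e$. For each $i$ they are the roots of an Eisenstein polynomial of degree $(\wp^i-\wp^{i-1})/2$. So the Newton polygon of $[2m-1][2m+1]$ has vertices $(N',1)$ and $(N,0)$, where $N'=(\wp^{e-1}-1)/2$ and $N=(\wp^e-1)/2\ge3$. In particular $E_N$ is the first coefficient of $E$ that is a unit.

We claim that $v_\wp(E_j)=1$ for some $j<N/2$. If $e=1$ or $\wp^e=9$, then $j=1$ works by \eqref{coeffs}. Otherwise $N'\ge2$, so the term $k(w+4)$ does not affect $E_{N'}$, and $j=N'$ works.

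Take the least such $j$, which is positive. Draw a line through $(j,1)$ with slope strictly between $-1/j$ and $-1/(N-j)$. All other points $(i,v_\wp(E_i))$ lie strictly above it, so $(j,1)$ is a vertex of the Newton polygon of $E$. The part of the polygon to its right gives a factor $R$ with $v_\wp(R(0))=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{four}]
Let $\wp\equiv3\pmod4$. There is no odd factor if $\wp\nmid D$. There is one in case (a), namely $E$, and in case (b), by lemma \ref{newton}. Suppose that $\wp\mid D$ and that (a) and (b) fail.

If $\wp\nmid E_1$, only one irreducible factor has a constant term of positive valuation. That valuation is $v_\wp(D)$, which is even. By \eqref{coeffs}, $\wp\mid E_1$ holds exactly when $\wp>3$ divides $\nu-3$. Then $E_2\equiv-1/60$ is a unit, so $E$ has exactly two roots of positive valuation. Their valuations have an even sum. An odd factor thus exists precisely when these roots lie in $\Q_\wp$ and have odd valuation, which is (c).
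\end{proof}

In the next proof, (2) uses the reduction to cyclotomic polynomials from \cite{lecuona,kls}. For (3) we play a congruence against a real sign. Saurabh \cite{saurabh} did this for $k=m^2$, using an auxiliary polynomial which we shall not need.

\begin{proof}[Proof of theorem \ref{two}]
The first assertion follows from theorem \ref{levine}. Assume that the order is $1$; then (1) is immediate. The roots of $E(x-2+x^{-1})$ split into two Galois stable sets of algebraic units, $\{x_i\}$ and $\{x_i^{-1}\}$, with $1\le i\le2m-1$. From $\prod(1+x_i)^2/x_i=-E(-4)=1$ we obtain
\begin{equation}\label{norms}
\prod x_i=1,\qquad\prod(1+x_i)=\pm1.
\end{equation}
Put $a=2m-1$ and $b=2m+1$. The $x_i^{\pm1}$ are the solutions other than $1$ of
\begin{equation}\label{rooteq}
(x^a-1)(x^b-1)=kx^{a-1}(x^2-1)^2.
\end{equation}
By a \emph{half-system} we mean a choice of one element from each pair $\{\zeta,\zeta^{-1}\}$ of nontrivial $a$-th or $b$-th roots of unity.

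\emph{Condition (2).} Modulo $\wp$, a primitive $q$-th root of unity $\zeta$ is a root of \eqref{rooteq} of odd multiplicity, since $a$ and $b$ are odd and coprime. If $\wp$ had even order modulo $q$, then $\zeta$ and $\zeta^{-1}$ would be conjugate over $\mathbb F_\wp$. They would occur equally often among the reductions of the $x_i$, making the multiplicity even.

\emph{Condition (3).} Let $m$ be odd. Then $k$ is odd by (1). Choose a prime $\wp\mid k$ and work modulo a prime above it. The $x_i$ are congruent to the members $\zeta_i$ of a half-system. Let $r_i$ be the square root of $\zeta_i$ of odd order. The $r_i$ again form a half-system. Their product has odd order, and its square is congruent to $1$ by \eqref{norms}, so $\prod r_i\equiv1$. Hence
$$\prod(1+x_i)\equiv\prod(r_i+r_i^{-1})=-1.$$
For the last equality, view $[2m]^2-1$ as a monic polynomial of odd degree in $x+x^{-1}$. Its roots are the $r_i+r_i^{-1}$, and its constant term is its value at $\theta=\pi/4$, namely $1$.

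By \eqref{norms} we conclude that $\prod(1+x_i)=-1$, so some $x_i$ equals $-e^h$ with $h>0$. With $s=2\cosh h-2$, the equation $E=0$ reads $s(k-U^2)=1$. Since $\cosh jh\ge1+j^2s/2$ for integers $j$,
$$|U|=\sum_{j=0}^{m-1}\cosh\big((m-1-2j)h\big)\ge m+\frac{m(m^2-1)}6s.$$
Therefore
$$1\le s(k-m^2)-\frac{m^2(m^2-1)}3s^2\le\frac{3(k-m^2)^2}{4m^2(m^2-1)}.$$

\emph{Condition (4).} Suppose $d\mid k$, so that $d\mid4m^2-1$. Lemma \ref{newton} gives $d\mid15$, and (2) with $\wp=3$, $q=5$ excludes $d=15$. Hence $k-m^2=(d^2-1)/4\le6$. By (3), $m$ is even, and then so is $k$. Now (2) with $\wp=2$ excludes $d=3$ and $d=5$. Thus $k=m^2$. By (2), every prime factor of $2m$ has odd order modulo any prime $q\mid2m+1$. This is impossible, as $2m\equiv-1\pmod q$.

\emph{Finiteness.} Regard $k$ as a complex variable, pick one root $x_i$ from each inverse pair, and put
$$\Pi(k)=\prod_{\varepsilon\in\{\pm1\}^{2m-1}}\Big(1-\prod_ix_i^{\varepsilon_i}\Big).$$
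This is a symmetric polynomial in the $x_i+x_i^{-1}$, hence a polynomial in $k$. By \eqref{norms} it vanishes whenever $K_{m,k}$ has order $1$. So it suffices to show $\Pi\ne0$.

Near $k=0$ the roots are holomorphic in $k$. If $\Pi=0$, some choice of them has product identically $1$. By \eqref{rooteq}, the root starting at $\zeta$ has logarithmic derivative $(\zeta-\zeta^{-1})/a$ at $k=0$ if $\zeta^a=1$, and $-(\zeta-\zeta^{-1})/b$ if $\zeta^b=1$. Thus $B_a/a=B_b/b$, where $B_a$ and $B_b$ are the sums of $\zeta-\zeta^{-1}$ over the two parts of a half-system. The two cyclotomic fields meet in $\Q$ and $B_a$ is purely imaginary, so $B_a=0$. But $B_a\equiv\sum(\zeta+\zeta^{-1})=-1\pmod2$, a contradiction.
\end{proof}

\section{Proof of theorem \ref{top}}\label{last}

By theorem \ref{finite} we need only consider knots whose reduced list is that of some $K_{m,k}$. The assertion about reordering is \cite[Proposition 2.1]{lecuona}. Casson--Gordon signatures were used in \cite{lecuona,miller} to obstruct the sliceness of $K_{m,k}$ itself. Our task is to deal with connected sums, and with extra pairs $q,-q$ in arbitrary positions.

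\subsection{Casson--Gordon signatures}
Let $Y$ be a rational homology sphere and $\chi:H_1(Y)\to\Q/\Z$ a character. The invariant $\sigma(Y,\chi)$ is the twisted minus the ordinary signature of a $4$-manifold bounding copies of $(Y,\chi)$, divided by the number of copies. Let $\eta(Y,\chi)=\dim H_1(Y;\mathbb C_\chi)$. We use three known facts.

(A) \cite{cg2,fg}; see \cite[Section 2]{miller} for the topological setting. If $Y$ is the double branched cover of a topologically slice knot, there is a group $M$ of characters, with $M=M^\perp$ for the linking form, such that $|\sigma(Y,\chi)|\le\eta(Y,\chi)+1$ for all $\chi\in M$ of prime power order.

(B) \cite[Lemma 4.4]{cg1}. If $H_1(Y)$ is cyclic and $\chi$ has prime power order, then $\eta(Y,\chi)=0$.

(C) \cite[Theorem 6.7]{cf}. Let $Y$ be surgery on a link $L$ with linking matrix $\Lambda$. Suppose $\chi$ takes values $\xi_i\in(0,1)$ on the meridians, all of the same order in $\Q/\Z$. Then
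$$\sigma(Y,\chi)=\sigma_L-\sign\Lambda+2\sum_i\Lambda_{ii}\xi_i(1-\xi_i)-\sum_{i<j}\Lambda_{ij}(1-2\xi_i)(1-2\xi_j).$$
Here $\sigma_L$ is the multivariable signature of $L$ at the given character. Its absolute value is at most the first Betti number of any connected C-complex for $L$. If all $\xi_i$ agree, $\sigma_L-\sum_{i<j}\Lambda_{ij}$ is the Tristram--Levine signature of $L$.

\subsection{The double branched covers}
The double branched cover $Y(p_1,\dots,p_n)$ of a pretzel knot is surgery on a $0$-framed unknot together with $n$ of its meridians, framed by $p_1,\dots,p_n$. We call this the star presentation. It does not depend on the order of the parameters. Characters are the tuples $(\xi_0,\dots,\xi_n)$ in $\Q/\Z$ with
$$\xi_0+p_i\xi_i=0\quad(1\le i\le n),\qquad\xi_1+\dots+\xi_n=0.$$
The manifold is Seifert fibered, and $\xi_0$ is the value on a regular fiber.

Let $Y'$ be the cover of $K_{m,k}$ and let $\wp$ be a prime dividing $D$. Choose $c\in\{2m+1,1-2m\}$ prime to $\wp$, and write $Y'=Y(2-c,c,2k)$. Slide the first and third meridians over the second, and cancel the second against the $0$-framed unknot. As in \cite{lecuona}, this presents $Y'$ as surgery on the $(2,2c)$ torus link, with meridian values $\xi_1,\xi_3$ and positive definite linking matrix
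$$\begin{pmatrix}2&c\\c&2k+c\end{pmatrix}.$$
This link has a C-complex consisting of two disks with $|c|$ clasps, so $|\sigma_L|\le|c|-1$. Since $2\xi_1+c\xi_3=0$ and $D$ is odd, a character is determined by $\xi_3$. Thus $H_1(Y')$ is cyclic of order $D$. For characters of $\wp$-power order, $\xi_1$ and $\xi_3$ have the same order.

\begin{lemma}\label{average}
If $\chi$ is a character of $Y'$ of prime order $\wp$, the average of $\sigma(Y',j\chi)$ over $1\le j<\wp$ is greater than $1$.
\end{lemma}

\begin{proof}
As $D>1$, we have $k\ge m^2+1\ge5$. The average of $\xi(1-\xi)$ over $\xi=\frac1\wp,\dots,\frac{\wp-1}\wp$ is $(\wp+1)/(6\wp)>1/6$.

If $\wp\nmid k$, then $\xi_0,\dots,\xi_3$ are all nonzero, and we apply (C) to the star presentation. Its linking matrix has signature $2$, and $\sigma_L=0$ because there is a contractible C-complex. Since $\sum_{i=1}^3(1-2\xi_i)=\pm1$, the last sum in (C) has absolute value less than $1$. The average therefore exceeds $-3+(2k+2)/3\ge1$.

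If $\wp\mid k$, then $\xi_0=\xi_2=0$ and $\xi_1=-\xi_3$. Use the torus link with one component reversed, so that both meridians have the same value $\xi$. This link bounds an annulus with Seifert matrix $(c)$. So (C) gives
$$\sigma(Y',\chi)=\Sign(c)-2+2(2k+2-c)\xi(1-\xi).$$
For $c=2m+1$ the average exceeds $-1+7/3$, and for $c=1-2m$ it exceeds $-3+15/3$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $k>m^2$ and suppose that a connected sum of copies of $K_{m,k}$ is topologically slice. For a prime $\wp\mid D$, the group $M$ in (A) contains a character $\chi$ of order $\wp$. Say $\chi$ is nontrivial on $l\ge1$ summands. By (B) and the Mayer--Vietoris sequence, each nonzero multiple of $\chi$ has $\eta=l-1$, and hence $\sigma\le l$. But $\sigma$ is additive under connected sums, so by lemma \ref{average} its average over these multiples exceeds $l$. This is a contradiction.
\end{proof}

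\begin{proof}[Proof of part (1)]
Suppose $K$ is topologically slice and has the reduced list of $K_{m,k}$. By theorem \ref{main}, $K_{m,k}$ is algebraically slice. By theorem \ref{two}, $D=d^2$, and some power $Q\ge3$ of a prime $\wp$ divides $d$ but not $k$.

We also have $k>4m$. Indeed, $m=2$ is excluded by example \ref{meven}; for $m=3$, condition (3) gives $k\ge19$; and for $m\ge4$ we have $k\ge m^2+2$.

Let $\chi'$ be the character of $Y'$ with $\xi_3=(Q-1)/(2Q)$. It has order $Q$, and $\xi_0=-2k\xi_3\ne0$ in $\Q/\Z$. Moreover $\xi_3(1-\xi_3)\ge2/9$ and $|1-2\xi_3|\le1/3$. Applying (C) to the torus link gives
\begin{equation}\label{big}
\sigma(Y',\chi')\ge-(|c|-1)-2+\frac49(2k+c)-\frac{|c|}3\ge\frac{8k-32m+7}9>1.
\end{equation}

The double branched cover of $K$ is $Y=Y(2-c,c,2k,q_1,-q_1,\dots,q_l,-q_l)$. Denote the coordinates of a character at the $j$-th pair by $\lambda_j,\lambda_j'$. Let $I$ be the group of characters with $\xi_0=\dots=\xi_3=0$ and $\lambda_j'=-\lambda_j$ for all $j$. It has order $\prod|q_j|$. Up to sign, the linking form is $(\xi,\xi')\mapsto\xi^\tau\Lambda\xi'$. Pairing with the generators of $I$, we find that $I^\perp$ is defined by the equations $\lambda_j+\lambda_j'=0$. Forgetting the $\lambda_j,\lambda_j'$ therefore maps $I^\perp$ to the characters of $Y'$, with kernel $I$.

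Let $M$ be as in (A), so that $|M|=d\,|I|$. Since $M\cap I^\perp=(M+I)^\perp$, the image of $M\cap I^\perp$ has order
$$\frac{|M\cap I^\perp|}{|M\cap I|}=\frac{|M|}{|I|}=d.$$
The characters of $Y'$ form a cyclic group, so this image contains $\chi'$. Taking the $\wp$-primary part of a preimage, we obtain $\chi\in M\cap I^\perp$ of $\wp$-power order that maps to $\chi'$.

Finally we compare $(Y,\chi)$ with $(Y',\chi')$. Each $Y(q_j,-q_j)\cong S^1\times S^2$ bounds $S^1\times B^3$. Glue these $l$ copies of $S^1\times B^3$ to one end of $Y'\times[0,1]$ along neighborhoods $S^1\times D^2$ of regular fibers. The result is a cobordism $W$ from $Y'$ to the fiber sum $Y$. The characters extend over $W$ because $\lambda_j+\lambda_j'=0$. By excision, $H_*(W,Y')$ is a sum of groups $H_*(S^1\times B^3,S^1\times D^2)$. These vanish with rational coefficients, since the fiber is $\pm q_j$ times a generator. They also vanish with twisted coefficients, since $\xi_0\ne0$ makes both spaces acyclic. By duality the same is true of $H_*(W,Y)$.

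Consequently $\sigma(Y,\chi)=\sigma(Y',\chi')$ and, by (B), $\eta(Y,\chi)=\eta(Y',\chi')=0$. Now \eqref{big} contradicts (A).
\end{proof}

\end{document}
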